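\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ltwo}{\mathbb{L}_2(\mathbb{R})}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pen}{\mathrm{pen}}

\begin{document}
\title[Adaptive regression with errors in variables]
{A short proof of the adaptive risk bound for regression with errors in
variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the model $Y=f(X)+\xi$, $Z=X+\sigma\varepsilon$, Comte and Taupin estimate
$f$ by a trimmed quotient of two penalized projection estimators, and bound its
risk on a compact set by the sum of two oracle risks. We give a short,
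self-contained proof, for the same estimators, penalties and moment condition,
with ordinary smooth or super smooth errors. An elementary lemma, applied once,
replaces all uses of Talagrand's inequality. For super smooth errors, the
original proof restricts the largest model more than the original statement
does. We show that this restriction can be dropped if the penalty constant may
depend on the trimming exponent, and that in general it cannot be dropped
otherwise.
\end{abstract}
\maketitle

\noindent Deconvolution. Errors-in-variables. Martingales. Model selection.
Oracle inequality.

\section{Introduction}

Let $(Y_i,Z_i)$, $1\le i\le n$, be an i.i.d.\ sample from the model
\begin{equation}\label{model}
Y=f(X)+\xi,\qquad Z=X+\sigma\varepsilon,
\end{equation}
where $X,\xi,\varepsilon$ are independent, $\xi$ is centered and the law of
$\sigma\varepsilon$ is known. The function $f$ is to be recovered on a compact
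set $A$. Neither its regularity nor that of the density $g$ of $X$ is given.

For known regularity, minimax rates go back to Fan and Truong~(1993). Comte and
Taupin~(2005), cited below as CT, built an adaptive estimator $\tilde f$ by
dividing a penalized estimator $\tilde\ell$ of $\ell=fg$ by a penalized
estimator $\tilde g$ of $g$. Their main result, Theorem~3.2, is an oracle
inequality for $\tilde f$. It rests on their Theorem~3.1, which treats
$\tilde\ell$ and $\tilde g$. (Our references to CT concern the arXiv version.)
Chichignoud \textit{et al.}~(2017) later studied the pointwise risk of another
estimator, for ordinary smooth errors.

The proof in CT cuts the empirical process in two and applies
Talagrand's~(1996) inequality to each part, the second time conditionally on
the $\xi_i$. Rosenthal's inequality removes the conditioning, and a third use of
Talagrand's inequality controls the denominator. The bound for $\tilde g$ is
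taken from Comte \textit{et al.}~(2006), and the randomness of the penalty is
left to a separate report. We know of no simpler proof in the literature.
Related oracle inequalities in deconvolution are still derived from Talagrand's
inequality, see e.g.\ Comte and Lacour~(2013), Butucea
\textit{et al.}~(2026) and Scricciolo~(2026).

We prove both theorems, random penalty included, without quoting any
concentration inequality. Three observations shorten the argument.
\begin{itemize}
\item The stochastic error is the norm of a sum of independent vectors of
$\Ltwo$. By concavity of the square root, it is bounded, path by path, by a real
martingale and the sum of the squared lengths of these vectors. That sum is
controlled by $\sum Y_i^2$, which already appears in the penalty. Nothing has to
be split or conditioned, and $g$ is just the case $Y\equiv1$.
\item The variance of the martingale is bounded by H\"older's inequality. No
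double Fourier integral is needed.
\item The oracle inequality holds path by path, and so it also gives the uniform
convergence of the denominator.
\end{itemize}

The reduction of a vector martingale to a real one by a pathwise inequality is
borrowed from online learning, see Rakhlin and Sridharan~(2017) and Cutkosky and
Mehta~(2021). The real martingale is handled as in Freedman~(1975). The resulting
Lemma~\ref{key} is of a known type: finer inequalities, with longer proofs, are
in Einmahl and Li~(2008) and Janz~(2026). From CT we keep, and prove again, the
deterministic steps: the comparison of contrasts, which follows Barron
\textit{et al.}~(1999), the bounds on the total variance and on the truncation
error, and the reduction of the quotient to a uniform bound on $\tilde g-g$.

Section~2 recalls the estimators. Section~3 states the results and compares their
hypotheses with those of CT, whose printed statement omits two conditions used in
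its proof. Section~4 contains the proofs.

\section{Description of the estimators}

We write $t^*(u)=\int e^{iux}t(x)dx$, and $\langle\cdot,\cdot\rangle$ for the
scalar product of the real space $\Ltwo$. If $\sigma>0$, then $q$ is the density
of $\sigma\varepsilon$, and we assume $q\in\Ltwo$. The noise satisfies
\begin{equation}\tag{$\mathbf{A_1}$}\label{A1}
|q^*(u)|\ge\kappa_0(1+\sigma^2u^2)^{-\alpha/2}\exp(-\beta|\sigma u|^\rho),
\qquad u\in\mathbb R,
\end{equation}
with $\kappa_0>0$ and $\alpha,\beta,\rho\ge0$. Either $\beta=\rho=0$ (ordinary
smooth errors) or $\beta,\rho>0$ (super smooth errors). The case $\sigma=0$ is
allowed, with $q^*=1$ and $\alpha=\beta=\rho=0$.

\subsection{Projection spaces}
For an integer $m\ge1$, let $S_m$ consist of the $t\in\Ltwo$ such that $t^*$
vanishes outside $[-\pi m,\pi m]$. Fourier inversion and the Cauchy--Schwarz
inequality give
\begin{equation}\label{sup}
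\|t\|_\infty\le\sqrt m\,\|t\|_2,\qquad t\in S_m.
\end{equation}
With $\varphi(x)=\sin(\pi x)/(\pi x)$, the functions
$\varphi_{m,j}(x)=\sqrt m\,\varphi(mx-j)$, $j\in\mathbb Z$, form an orthonormal
basis of $S_m$. Given an integer $k_n$, those with $|j|\le k_n$ span a subspace
$S_m^{(n)}$. The projections of a function $\psi$ on $S_m$ and $S_m^{(n)}$ are
written $\psi_m$ and $\psi_m^{(n)}$.

\subsection{The minimum contrast estimators}
To treat both estimators at once, we let $(U,\psi)$ stand for either $(Y,\ell)$
or $(1,g)$. In both cases $\E(Ue^{iuZ})=\psi^*(u)q^*(u)$. Define the real
function $K_m$ by $K_m^*=\ind_{[-\pi m,\pi m]}/q^*$, and put
\[
\bar\psi_m=\frac1n\sum_{i=1}^nU_iK_m(\cdot-Z_i),\qquad
\Delta(m)=\|K_m\|_2^2=\frac1{2\pi}\int_{-\pi m}^{\pi m}\frac{du}{|q^*(u)|^2}.
\]
Taking Fourier transforms shows that $\E\bar\psi_m=\psi_m$. The contrast is
\[
\gamma_n(t)=\|t\|_2^2-2\langle t,\bar\psi_m\rangle,\qquad t\in S_m.
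\]
Its value is the same for all $m$ such that $t\in S_m$. It is the contrast of CT,
who write $u_t^*(z)$ for $\langle t,K_m(\cdot-z)\rangle$. Its minimizer over
$S_m^{(n)}$ is denoted by $\hat\psi_m$.

\subsection{The penalized estimators}
Set $b=2\beta(\sigma\pi)^\rho$,
$\Lambda=\kappa_0^{-2}(1+\sigma^2\pi^2)^\alpha$, $w_m=m^{2\alpha}e^{bm^\rho}$ and
\[
\Gamma(m)=m^{1-\rho}w_m,\qquad
\tilde\Gamma(m)=m^{\max(1-\rho,\,\min((1+\rho)/2,\,1))}w_m,\qquad
\bar\Gamma(m)=mw_m,
\]
so that $\Gamma\le\tilde\Gamma\le\bar\Gamma$. In this notation the constants of
CT are
\[
\lambda_1=\begin{cases}\Lambda&\text{if }\rho=0,\\
\Lambda/(b\rho)&\text{if }0<\rho\le1,\\
\Lambda/b&\text{if }\rho>1,\end{cases}
\qquad
\mu_1=\begin{cases}0&\text{if }\rho<1/3,\\
b\sqrt{\lambda_1\Lambda/(8\pi)}&\text{if }1/3\le\rho\le1,\\
b\lambda_1/2&\text{if }\rho>1,\end{cases}
\]
with $\mu_2=\mu_1\|q\|_2$ if $1/3\le\rho\le1$ and $\mu_2=\mu_1$ otherwise. The
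penalties are
\[
\pen_g(m)=\kappa(\lambda_1+\mu_1)\frac{\tilde\Gamma(m)}n,\qquad
\pen_\ell(m)=\kappa'(\lambda_1+\mu_2)
\Big(1+\frac1n\sum_{i=1}^nY_i^2\Big)\frac{\tilde\Gamma(m)}n.
\]
Let $\tilde\psi=\hat\psi_{\hat m}$, where $\hat m$ minimizes
$\gamma_n(\hat\psi_m)+\pen_\psi(m)$ over $1\le m\le m_{n,\psi}$. This defines
$\tilde\ell$ and $\tilde g$. Finally, $\tilde f(x)$ is the point of $[-a_n,a_n]$
nearest to $\tilde\ell(x)/\tilde g(x)$, and any point of that interval if
$\tilde g(x)=0$.

\begin{rem}
CT use the symbol $f_\varepsilon$ for the densities of both $\varepsilon$ and
$\sigma\varepsilon$. The norm in $\mu_2$ enters their proof as that of the
latter, and we read it so. The other reading multiplies $\mu_2$ by $\sqrt\sigma$
when $1/3\le\rho\le1$. This matters below only if $\rho=1$ and $\sigma<1$, where
one should then take $\kappa'\ge10^4/\sqrt\sigma$.
\end{rem}

\section{Risk bounds and adaptivity}

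\subsection{Assumptions}
Besides \eqref{A1}, the assumptions of CT are
\begin{align}
&\ell\in\Ltwo\text{ and }\textstyle\int x^2\ell^2(x)dx\le\kappa_{\mathcal L},
\tag{$\mathbf{A_2}$}\label{A2}\\
&|f|\le\kappa_{\infty,G}\text{ on the support $G$ of }g,
\tag{$\mathbf{A_3}$}\label{A3}\\
&g\in\Ltwo\text{ and }\textstyle\int x^2g^2(x)dx\le\kappa_{\mathcal G},
\tag{$\mathbf{A_4}$}\label{A4}\\
&0<g_0\le g\le g_1\text{ on }A.
\tag{$\mathbf{A_5}$}\label{A5}
\end{align}
For the result on $\tilde f$, they take $g$ in a Sobolev class of order greater
than $1/2$ or in a super smooth class. In either case,
\begin{equation}\tag{$\mathbf{R_1}$}\label{R}
\int|g^*(u)|^2(1+u^2)^sdu<\infty\quad\text{for some }s>1/2.
\end{equation}
Their largest model satisfies $\pi m_n\le n^{1/(2\alpha+1)}$ if $\rho=0$, and
$bm_n^\rho\le\ln n+O(\ln\ln n)$ if $\rho>0$. We need only the following
consequence: for some fixed $d$ and all $n\ge3$,
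\begin{equation}\label{range}
\bar\Gamma(m_{n,\psi})\le n(\ln n)^d,\qquad\psi\in\{\ell,g\}.
\end{equation}
Throughout, $c$ and $C$ are constants that do not depend on $m$ or $n$.

\subsection{Bounds for a fixed model}
Let $\tau=1+\E U^2$, and let $\mu$ be $\mu_2$ for $\ell$ and $\mu_1$ for $g$.
Define
\[
\chi_m=\|\bar\psi_m-\psi_m\|_2,\qquad
v_m=\sup_{\|t\|_2\le1}\E\langle t,UK_m(\cdot-Z)\rangle^2,\qquad
p_m=\tau(\lambda_1+\mu)\tilde\Gamma(m),
\]
and the event
\[
\Omega_n=\Big\{\Big|\frac1n\sum_{i=1}^nU_i^2-\E U^2\Big|\le\frac\tau2,\quad
\max_{i\le n}|U_i|\le n^{3/8}\Big\}.
\]
For $g$, this event is certain and $\pen_g(m)=\kappa p_m/(2n)$. For $\ell$, we
have $\pen_\ell(m)\ge\kappa'p_m/(2n)$ on $\Omega_n$.

\begin{prop}\label{fixed}
Assume \eqref{A1} and \eqref{A4}. If $\psi=\ell$, assume also \eqref{A3} and
$\E\xi^8<\infty$.

\noindent\textbf{1)} We have $v_m\le\tau\Delta(m)\le\tau\lambda_1\Gamma(m)\le p_m$.
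Moreover, $\limsup_{m\to\infty}(v_m/p_m)\ln\bar\Gamma(m)$ is zero if $\rho<1$, and
less than $6$ if $\rho\ge1$.

\noindent\textbf{2)} We have $\PP(\Omega_n^c)\le Cn^{-2}$ and
$(\E\chi_m^8)^{1/4}\le C\bar\Gamma(m)/n$.

\noindent\textbf{3)} For all $m$ and all $0<x\le n^{1/8}/2$,
\begin{equation}\label{tail}
\PP\big(\Omega_n\cap\{n\chi_m^2>36\max(p_m,v_mx)\}\big)\le e^{-x}.
\end{equation}
\end{prop}

\subsection{Risk bounds for the penalized estimators}
With $\kappa_\ell=\kappa_{\mathcal L}$ and $\kappa_g=\kappa_{\mathcal G}$, the
oracle risks are
\[
\mathcal R_n(\psi)=\min_{m\le m_{n,\psi}}\Big[\|\psi-\psi_m\|_2^2
+\frac{m^2(\kappa_\psi+\|\psi\|_1)}n+\E\,\pen_\psi(m)\Big].
\]

\begin{thm}\label{thmgl}
Assume \eqref{A1}, \eqref{A4} and \eqref{range}. Let $k_n\ge n\ge3$ and
$\kappa,\kappa'\ge10^4$.

\noindent\textbf{1) Estimation of $g$.} We have
$\E\|\tilde g-g\|_2^2\le12\,\mathcal R_n(g)+c/n$.

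\noindent\textbf{2) Estimation of $\ell$.} If also \eqref{A2} and \eqref{A3} hold
and $\E\xi^8<\infty$, then
$\E\|\tilde\ell-\ell\|_2^2\le12\,\mathcal R_n(\ell)+c/n$.

\noindent The constant $c$ depends only on the noise $\sigma\varepsilon$, on $d$,
and on upper bounds for $\|g\|_2$ and, in part 2, for $\kappa_{\infty,G}$ and
$\E\xi^8$.
\end{thm}

\begin{thm}[Estimation of $f$]\label{thmf}
Assume \eqref{A1}--\eqref{A5}, \eqref{R}, \eqref{range} and $\E\xi^8<\infty$. Let
$\kappa,\kappa'\ge10^4$, $k_n\ge n^{3/2}$ and $a_n=n^k$ with $k>0$. Let
$m_{n,g}\to\infty$ with $m_{n,g}\le(n/\ln n)^{1/(2\alpha+2)}$. Suppose that at
least one of the following holds:
\[
\text{\rm(a)}\ \ \rho<1;\qquad
\text{\rm(b)}\ \ \kappa\ge10^4(k+1);\qquad
\text{\rm(c)}\ \ m_{n,g}\Gamma(m_{n,g})\ln n=o(n).
\]
Then, for $n$ large enough,
\begin{equation}\label{main}
\E\|(\tilde f-f)\ind_A\|_2^2\le
\frac{96}{g_0^2}\big[\mathcal R_n(\ell)+\kappa_{\infty,G}^2\mathcal R_n(g)\big]
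+\frac cn.
\end{equation}
\end{thm}

\noindent\textbf{Comments about the hypotheses.}
Inequality \eqref{main} gives the bound of Theorem~3.2 of CT with $K=12$ and
$K'=24$, the random penalty being taken in expectation as in their Theorem~3.1.
We have not tried to optimize numerical constants. Two conditions above are not
printed in their statement, and both are used in their proof.

The first is $m_{n,g}\to\infty$. CT need it when they let
$\|g-g_{\hat m}\|_\infty$ tend to zero. Without it, $\tilde g$ is in general not
consistent.

The second concerns only $\rho\ge1$. For all super smooth errors, the last step of
their proof passes to the range
$\pi m\le(\ln n/(2\beta\sigma^\rho+1))^{1/\rho}$ (we restore the factor $\pi$, as
in their Table~1). This range satisfies (c). Cases (a) and (b) go further and
cover the whole range printed in CT, with a constant $\kappa$ that does not depend
on $f$, $g$, $n$ or the laws of the errors. The only reading not covered asks for
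one $\kappa$ to serve every $k$ on that whole range when $\rho\ge1$. That reading
is false.

\begin{prop}\label{counter}
For any $\kappa,\kappa'>0$, there are $k>0$ and a model with $\rho=1$ that
satisfy all the hypotheses printed in Theorem~3.2 of CT, with
$m_{n,\ell},m_{n,g}\to\infty$, and for which
\[
\mathcal R_n(\ell)+\mathcal R_n(g)=O(1/n)\qquad\text{but}\qquad
\E\|(\tilde f-f)\ind_A\|_2^2\to\infty.
\]
\end{prop}

This proposition plays no part in the proofs of the theorems.

\section*{Concluding remarks}
The supremum to be controlled in this problem is a Hilbert norm, which is why
empirical process theory can be avoided. It is essential that $x$ in \eqref{tail}
multiplies the variance $v_m$ in one direction. A bound involving only the total
variance, such as that of Pinelis~(1994), would call for an extra logarithm in the
penalty for ordinary smooth errors. The rates that CT deduce from their oracle
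inequalities follow from ours in the same way.

\section{Proofs}

\subsection{Proof of Proposition \ref{fixed}}
\textbf{1)} By \eqref{A1}, $\Delta(m)\le\Lambda m^{2\alpha}\int_0^me^{by^\rho}dy$.
Insert the factor $(m/y)^{1-\rho}\ge1$ if $0<\rho\le1$, and use
$y^\rho\le m^{\rho-1}y$ if $\rho>1$. Integration gives
$\Delta(m)\le\lambda_1\Gamma(m)$.

Let $\|t\|_2\le1$ and $T(z)=\langle t,K_m(\cdot-z)\rangle$. Then
$\|T^2\|_\infty\le\Delta(m)$ by Cauchy--Schwarz, and $\|T^2\|_1\le\Lambda w_m$ by
Plancherel. Also $\E[U^2T^2(Z)]=\int T^2h$, where $h=h_0*q$ and
$h_0(x)=\E(U^2|X=x)g(x)\le Cg(x)$. (If $\sigma=0$, then $h=h_0$.) Since
$\|h\|_1=\|h_0\|_1\le\tau$, H\"older's inequality yields
\begin{equation}\label{holder}
v_m\le\min\Big\{\tau\Delta(m),\ \ \|h\|_2\sqrt{\Lambda w_m\Delta(m)},\ \
\|h\|_\infty\Lambda w_m\Big\}.
\end{equation}
It remains to compare $p_m/v_m$ with $\ln\bar\Gamma(m)=bm^\rho+(2\alpha+1)\ln m$.

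\emph{Case $\rho<1$.} Here $p_m\ge\lambda_1m^{(1+\rho)/2}w_m$. If $\sigma>0$, then
$\|h\|_\infty\le C\|g\|_2\|q\|_2$, and the third bound in \eqref{holder} gives
$v_m/p_m\le Cm^{-(1+\rho)/2}$. If $\sigma=0$, the second bound gives the same
estimate. As $(1+\rho)/2>\rho$, the limit is zero.

\emph{Case $\rho\ge1$.} Here $\tilde\Gamma(m)=m^\rho\Gamma(m)$ and
$\ln\bar\Gamma(m)\sim bm^\rho$. The first bound gives
$bm^\rho v_m/p_m\le b\lambda_1/(\lambda_1+\mu)$. This is at most $2$ if $\rho>1$.
If $\rho=1$ and $\psi=g$, it equals
$b/(1+b^{3/2}/\sqrt{8\pi})\le\min(b,\sqrt{8\pi/b})<3$. If $\rho=1$ and
$\psi=\ell$, the second bound and $\|h\|_2\le\tau\|q\|_2$ give
\[
bm\,v_m/p_m\le b\|q\|_2\sqrt{\lambda_1\Lambda}/\mu_2=\sqrt{8\pi}<6.
\]

\noindent\textbf{2)} For centered i.i.d.\ complex variables $\eta_j$ and an integer
$r\ge1$,
\[
\E\Big|\frac1n\sum_{j=1}^n\eta_j\Big|^{2r}\le C_rn^{-r}\,\E|\eta_1|^{2r}.
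\]
Indeed, when the power is expanded, only the $O(n^r)$ terms in which no index
occurs exactly once can have nonzero mean. With $r=2$ and $\eta_j=U_j^2-\E U^2$,
Markov's inequality gives $\PP(\Omega_n^c)\le Cn^{-2}+n\cdot n^{-3}\E U^8$. Next,
\begin{equation}\label{chi}
\chi_m^2=\frac1{2\pi}\int_{-\pi m}^{\pi m}
\Big|\frac1n\sum_{j=1}^n\big(U_je^{iuZ_j}-\E(Ue^{iuZ})\big)\Big|^2
\frac{du}{|q^*(u)|^2}.
\end{equation}
Minkowski's inequality and the case $r=4$ give
$(\E\chi_m^8)^{1/4}\le C\Delta(m)/n\le C\bar\Gamma(m)/n$.

\medskip
\noindent\textbf{3)} We use the following lemma, proved in the next subsection.

\begin{lem}\label{key}
Let $V_1,\dots,V_n$ be independent centered random vectors in a separable real
Hilbert space, with $\E\langle t,V_i\rangle^2\le v$ whenever $\|t\|\le1$. For all
$H,\theta>0$,
\[
\PP\Big(\Big\|\sum_{i=1}^nV_i\Big\|\ge3H,\ \ \sum_{i=1}^n\|V_i\|^2\le2H^2,\ \
\max_{i\le n}\|V_i\|\le\frac1\theta\Big)\le e^{-\theta H+n\theta^2v}.
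\]
\end{lem}

Take $V_i=U_iK_m(\cdot-Z_i)-\psi_m$, $v=v_m$, $H^2=4n\max(p_m,v_mx)$ and
$\theta=2x/H$. Then $\|\sum V_i\|_2=n\chi_m$ and
$\|V_i\|_2\le(|U_i|+\sqrt\tau)\sqrt{\Delta(m)}$. Hence, on $\Omega_n$,
\[
\sum_{i=1}^n\|V_i\|_2^2\le5n\tau\Delta(m)\le2H^2,\qquad
\theta\|V_i\|_2\le\frac{x}{\sqrt{np_m}}\cdot2n^{3/8}\sqrt{\tau\Delta(m)}\le1.
\]
The event in \eqref{tail} is thus contained in that of the lemma, and
$-\theta H+n\theta^2v_m\le-2x+x$. \hfill$\Box$

\subsection{Proof of Lemma \ref{key}}
Let $M_i=V_1+\dots+V_i$, with $M_0=0$, and put
\[
R_i=\sqrt{H^2+\|M_i\|^2},\qquad \delta_i=\langle M_{i-1}/R_{i-1},V_i\rangle.
\]
The vector $M_{i-1}/R_{i-1}$ has norm at most one. So $|\delta_i|\le\|V_i\|$ and,
given $V_1,\dots,V_{i-1}$, the variable $\delta_i$ has mean zero and variance at
most $v$. By concavity of the square root,
\[
R_i-R_{i-1}\le\frac{R_i^2-R_{i-1}^2}{2R_{i-1}}\le\delta_i+\frac{\|V_i\|^2}{2H},
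\quad\text{whence}\quad
\|M_n\|\le H+\sum_{i=1}^n\delta_i+\frac1{2H}\sum_{i=1}^n\|V_i\|^2.
\]
On the event of the lemma we therefore have $\sum\delta_i\ge H$, and
$\theta\delta_i\le1$ for all $i$. Now $1+y+y^2$ is positive on $\mathbb R$, and at
least $e^y$ for $y\le1$. So the indicator of the event is everywhere at most
$e^{-\theta H}\prod_i(1+\theta\delta_i+\theta^2\delta_i^2)$. By successive
conditioning, this has mean at most $e^{-\theta H}(1+\theta^2v)^n$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thmgl}}
Write $N=m_{n,\psi}$, $\pen=\pen_\psi$ and
\[
W=\max_{m\le N}\big(4\chi_m^2-\pen(m)\big)_+.
\]

\noindent$\bullet$ \emph{A pathwise oracle inequality.}
Fix $m\le N$, and let $t=\psi_m^{(n)}$ and $m^*=\max(m,\hat m)$. Both $t$ and
$\tilde\psi$ lie in $S_{m^*}$, so the inequality
$\gamma_n(\tilde\psi)+\pen(\hat m)\le\gamma_n(t)+\pen(m)$ reads
\[
\|\tilde\psi-\psi\|_2^2\le\|t-\psi\|_2^2
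+2\langle\tilde\psi-t,\bar\psi_{m^*}-\psi_{m^*}\rangle+\pen(m)-\pen(\hat m).
\]
The scalar product term is at most
\[
\tfrac14\|\tilde\psi-t\|_2^2+4\chi_{m^*}^2\le
\tfrac12\|\tilde\psi-\psi\|_2^2+\tfrac12\|t-\psi\|_2^2+\pen(m)+\pen(\hat m)+W.
\]
Therefore
\begin{equation}\label{path}
\|\tilde\psi-\psi\|_2^2\le
3\|\psi-\psi_m\|_2^2+3\|\psi_m-\psi_m^{(n)}\|_2^2+4\,\pen(m)+2W.
\end{equation}
From $|j|\le m|x|+|mx-j|$ and $|y\varphi(y)|\le1/\pi$ we get
$|j\langle\psi,\varphi_{m,j}\rangle|\le m\sqrt{\kappa_\psi}+\sqrt m\|\psi\|_1/\pi$.
As $\sum_{|j|>k_n}j^{-2}\le2/k_n$, it follows that
\begin{equation}\label{trunc}
\|\psi_m-\psi_m^{(n)}\|_2^2\le\frac{4m^2\kappa_\psi+m\|\psi\|_1^2}{k_n}
\le\frac{4m^2(\kappa_\psi+\|\psi\|_1)+\|\psi\|_1^3}{k_n}.
\end{equation}
It remains to show that $\E W\le C/n$.

\medskip
\noindent$\bullet$ \emph{The mean of $W$.}
Let $B_m=\Omega_n\cap\{4\chi_m^2>\pen(m)\}$. Since $\kappa,\kappa'\ge10^4$, we have
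$n\chi_m^2>1250\,p_m$ on $B_m$. Take $x=4\ln\bar\Gamma(m)$. By
Proposition~\ref{fixed}(1) and \eqref{range}, there is an $m_0$, independent of
$n$, such that $v_mx\le24p_m$ and $0<x\le n^{1/8}/2$ whenever $m_0\le m\le N$. As
$36\cdot24<1250$, \eqref{tail} gives $\PP(B_m)\le\bar\Gamma(m)^{-4}$ for these
$m$. Hence $\PP(B_m)\le C\bar\Gamma(m)^{-4}$ for all $m\le N$.

By \eqref{chi}, $\chi_m$ is nondecreasing in $m$, so
$W\le4\sum_{m\le N}\chi_m^2\ind_{B_m}+4\chi_N^2\ind_{\Omega_n^c}$. H\"older's
inequality, Proposition~\ref{fixed}(2) and $\bar\Gamma(m)\ge m$ now give
\[
\E W\le\frac Cn\Big[\sum_{m\le N}\bar\Gamma(m)\PP(B_m)^{3/4}
+\bar\Gamma(N)\PP(\Omega_n^c)^{3/4}\Big]
\le\frac Cn\Big[\sum_{m\ge1}\frac1{m^2}+\frac{(\ln n)^d}{\sqrt n}\Big].
\]
The last bracket is bounded. \hfill$\Box$

\subsection{Proof of Theorem \ref{thmf}}
We keep the notation above, with $\psi=g$ and $N=m_{n,g}\le\sqrt{n/\ln n}$. Let
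$x=(2k+2)\ln n$ and
\[
E_n=\{n\chi_m^2\le36\max(p_m,v_mx)\text{ for all }m\le N\}.
\]
By \eqref{tail}, $\PP(E_n^c)\le n^{-2k-1}$ for large $n$. All the $o(1)$ terms
below are deterministic.

\medskip
\noindent$\bullet$ \emph{On $E_n$, $NW\le o(1)$.}
Since $\pen_g(m)=\kappa p_m/(2n)$, an index $m$ contributes to $W$ only if
$\kappa p_m<288v_mx$, and its contribution is then at most $144v_mx/n$. Under (c)
the claim follows, because $v_m\le2\Delta(N)\le C\Gamma(N)$. Under (a) or (b),
Proposition~\ref{fixed}(1) shows that every contributing index beyond a fixed one
satisfies
\[
\ln\bar\Gamma(m)\le\frac{6\kappa}{10^4(k+1)}\,\frac{p_m}{v_m}
\le\frac{6\cdot288\,x}{10^4(k+1)}\le\frac25\ln n.
\]
So all contributing indices have $v_m\le C\bar\Gamma(m)\le Cn^{2/5}$, and
$NW\le Cn^{-1/10}\ln n$.

\medskip
\noindent$\bullet$ \emph{On $E_n$, $\|\tilde g-g\|_\infty\le o(1)$.}
Take $m=\lfloor N/2\rfloor$. If $\rho=0$, then
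$N\bar\Gamma(m)\le N^{2\alpha+2}\le n/\ln n$. If $\rho>0$, then \eqref{range} gives
$bN^\rho\le(1+o(1))\ln n$, whence $N\bar\Gamma(m)\le n^{2^{-\rho}+o(1)}$. In both
cases $N\pen_g(m)\to0$. By \eqref{path}, \eqref{trunc} and \eqref{R},
\[
N\|\tilde g-g\|_2^2\le CN^{1-2s}+CN^3/k_n+4N\pen_g(m)+2NW\le o(1).
\]
The function $\tilde g-g_N$ is the projection of $\tilde g-g$ on $S_N$, and $g^*$ is
integrable by \eqref{R}. So \eqref{sup} gives
\[
\|\tilde g-g\|_\infty\le\sqrt N\,\|\tilde g-g\|_2
+\frac1{2\pi}\int_{|u|>\pi N}|g^*(u)|du\le o(1).
\]

\noindent$\bullet$ \emph{Conclusion.}
Take $n$ so large that $a_n\ge\kappa_{\infty,G}$ and that $E_n$ implies
$\tilde g\ge g_0/2$ on $A$. Trimming can then only reduce the error. On $E_n$ we
have, on $A$,
\[
|\tilde f-f|^2\le\Big|\frac{\tilde\ell-\ell-f(\tilde g-g)}{\tilde g}\Big|^2
\le\frac8{g_0^2}\big(|\tilde\ell-\ell|^2+\kappa_{\infty,G}^2|\tilde g-g|^2\big).
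\]
On $E_n^c$ we use $|\tilde f-f|\le2n^k$, which adds at most $4|A|/n$ to the risk,
where $|A|$ is the Lebesgue measure of $A$. Theorem~\ref{thmgl} now gives
\eqref{main}. \hfill$\Box$

\subsection{Proof of Proposition \ref{counter}}
We show, by a change of measure, that $\tilde g$ has a zero in $A$ with probability
at least a fixed negative power of $n$. Throughout, $n$ is large.

\medskip
\noindent$\bullet$ \emph{The model.}
Take $\sigma=1$ and $q^*(u)=1/\cosh u$ (the hyperbolic secant law), so that
$\alpha=0$, $\beta=\rho=\kappa_0=1$ and $\Gamma(m)=e^{2\pi m}$. Take $f=1$, $\xi=0$,
$A=[-1,1]$ and $g(x)$ proportional to $\varphi(x/4)^4$. Then $\ell=g\in S_1$, and
$g^*$ is nonnegative and of class $C^2$. Let
$m_{n,g}=N=\lfloor\ln n/(2\pi)\rfloor$, $m_{n,\ell}=\lfloor N/2\rfloor$ and
$k_n\ge n^{3/2}$. The hypotheses of CT hold, and the choice $m=1$ shows that both
oracle risks are $O(1/n)$.

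\medskip
\noindent$\bullet$ \emph{The change of measure.}
Let $h=g*q$, $\omega=\pi(N-1)$ and $\eta=D\sqrt{\ln n/n}$, with $D$ to be chosen.
Under $\QQ$, let the $Z_i$ be i.i.d.\ with density $h(z)(1+\eta\cos\omega z)$. This
is a density because $h^*(\omega)=0$. By Cauchy--Schwarz, every event $F$ satisfies
\begin{equation}\label{change}
\QQ(F)^2\le(1+\eta^2)^n\,\PP(F)\le n^{D^2}\PP(F).
\end{equation}
Taking Fourier transforms gives $\E_\QQ\bar g_m=(g+r)_m$, where
\[
r(x)=\eta\,\mathrm{Re}\big[e^{-i\omega x}
\big(e^\omega\zeta_+(x)+e^{-\omega}\zeta_-(x)\big)\big],\qquad
\zeta_\pm^*(u)=\tfrac12e^{\pm u}h^*(u).
\]
The function $r$ lies in $S_N$ and is orthogonal to $S_{N-2}$. The fixed functions
$\zeta_\pm$ are continuous and $O(x^{-2})$, and $\zeta_+(0)>0$. Since $(\cos)_+^2$
has average $1/4$, the positive and negative parts of $r$ satisfy
$\|r_\pm\ind_A\|_2\sim\frac12\eta e^\omega\|\zeta_+\ind_A\|_2$. As
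$e^{-2\pi}\sqrt n\le e^\omega\le\sqrt n$, we obtain
\begin{equation}\label{signs}
\|r_\pm\ind_A\|_2\ge c_0D\sqrt{\ln n},\qquad
|r(x)|\le CD\sqrt{\ln n}/(1+x^2),
\end{equation}
with $c_0>0$ independent of $D$.

\medskip
\noindent$\bullet$ \emph{The estimators under $\QQ$.}
Inequalities \eqref{path} and \eqref{trunc} are deterministic, and hold for any
target $\psi$ for which their terms are finite. Apply them to $\tilde g$ with
$\psi=g+r$ and $m=N$, and to $\tilde\ell$ with $\psi=g$ and $m=1$. In each case
$\E_\QQ W\le4\Delta(m_n)/n$, where $m_n$ is the largest model. Hence
\[
\E_\QQ\|\tilde g-r\|_2^2\le c_1^2\ln n,\qquad
\E_\QQ\|\tilde\ell-g\|_2^2\le Cn^{-1/2},
\]
with $c_1$ independent of $D$. By Markov's inequality and \eqref{sup}, the event
\[
F=\{\|\tilde g-r\|_2\le2c_1\sqrt{\ln n},\quad\tilde\ell\ge g_0/2\text{ on }A\}
\]
has $\QQ(F)\ge1/2$. Fix $D>2c_1/c_0$. On $F$, \eqref{signs} forces $\tilde g$ to take
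both signs on $A$, and so to vanish at some point of $A$. Moreover,
$\|\tilde g'\|_\infty\le\pi N^{3/2}\|\tilde g\|_2\le n$. Thus $|\tilde f|=a_n$ almost
everywhere on a subinterval of $A$ of length $g_0/(2na_n)$. By \eqref{change},
\[
\E\|(\tilde f-f)\ind_A\|_2^2\ge\frac{g_0(a_n-1)^2}{2na_n}\,\PP(F)
\ge c\,n^{k-1-D^2}
\]
with $c>0$. This tends to infinity if $k>1+D^2$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BBM} Barron, A., Birg\'e, L. and Massart, P. (1999). Risk bounds for model
selection via penalization. \textit{Probab. Theory Related Fields} \textbf{113},
301--413.

\bibitem{BTT} Butucea, C., Tang, H. and Taupin, M.-L. (2026). Faster learning under
relaxed local differential privacy. arXiv:2609.05034.

\bibitem{CHPR} Chichignoud, M., Hoang, V.~H., Pham Ngoc, T.~M. and Rivoirard, V.
(2017). Adaptive wavelet multivariate regression with errors in variables.
\textit{Electron. J. Stat.} \textbf{11}, 682--724.

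\bibitem{CL} Comte, F. and Lacour, C. (2013). Anisotropic adaptive kernel
deconvolution. \textit{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{49},
569--609.

\bibitem{CRT} Comte, F., Rozenholc, Y. and Taupin, M.-L. (2006). Penalized contrast
estimator for adaptive density deconvolution. \textit{Canad. J. Statist.}
\textbf{34}, 431--452.

\bibitem{CT} Comte, F. and Taupin, M.-L. (2005). Nonparametric estimation of the
regression function in an errors-in-variables model. arXiv:math/0511111. Journal
version: Adaptive estimation in a nonparametric regression model with
errors-in-variables, \textit{Statist. Sinica} \textbf{17} (2007), 1065--1090.

\bibitem{CM} Cutkosky, A. and Mehta, H. (2021). High-probability bounds for
non-convex stochastic optimization with heavy tails. \textit{Advances in Neural
Information Processing Systems} \textbf{34}. arXiv:2106.14343.

\bibitem{EL} Einmahl, U. and Li, D. (2008). Characterization of LIL behavior in
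Banach space. \textit{Trans. Amer. Math. Soc.} \textbf{360}, 6677--6693.

\bibitem{FT} Fan, J. and Truong, Y.~K. (1993). Nonparametric regression with errors
in variables. \textit{Ann. Statist.} \textbf{21}, 1900--1925.

\bibitem{F} Freedman, D.~A. (1975). On tail probabilities for martingales.
\textit{Ann. Probab.} \textbf{3}, 100--118.

\bibitem{J} Janz, D. (2026). Self-normalised Bennett inequalities for Hilbert-valued
martingales. arXiv:2608.15874.

\bibitem{P} Pinelis, I. (1994). Optimum bounds for the distributions of martingales
in Banach spaces. \textit{Ann. Probab.} \textbf{22}, 1679--1706.

\bibitem{RS} Rakhlin, A. and Sridharan, K. (2017). On equivalence of martingale tail
bounds and deterministic regret inequalities. \textit{Conference on Learning
Theory}. arXiv:1510.03925.

\bibitem{S} Scricciolo, C. (2026). Adaptive minimax multivariate
$L^1$-deconvolution: harmonic-mean rates under noise filtering, and a
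$1$-Wasserstein equivalence. arXiv:2610.11760.

\bibitem{T} Talagrand, M. (1996). New concentration inequalities in product spaces.
\textit{Invent. Math.} \textbf{126}, 505--563.

\end{thebibliography}
\end{document}
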